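\documentclass[10pt,pra,twocolumn,showkeys]{revtex4-1}
\usepackage{amsmath,amsfonts,bm,amssymb}
\newcommand{\sdp}{\bm{\sigma}\cdot\bm{p}}

\begin{document}

\title{Single-qubit simulation of the three-dimensional Majorana equation in circuit QED}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the 3D Majorana equation can be simulated with one superconducting qubit and three cavity modes, without enlarging the Hilbert space. An exact norm-preserving map turns the antilinear mass term into a qubit rotation whose sign is set by the photon parity of one mode. The helicity is obtained from one encoding of the two-component wave function, and an arbitrary observable from three. We prove that two encodings never suffice for all observables unless the Hilbert space is enlarged. Explicit gate sequences are given for preparation, evolution and measurement, with analytic bounds on the errors due to time discretization and decoherence.
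\end{abstract}

\pacs{03.67.Ac, 03.65.Pm, 42.50.Pq, 85.25.Cp}

\keywords{Quantum simulation, Majorana equation, Photon parity, Circuit QED}

\maketitle

A quantum simulator reproduces, in a well-controlled device, dynamics that is hard to reach by other means \cite{qs}. Relativistic wave equations are a good example. The Dirac equation was mapped onto a trapped ion \cite{lamata}, and its 1D version was then realized \cite{gerritsma}. In such simulators, internal levels store the spinor and one oscillator stores each spatial direction. A single qubit is enough in 1D and 2D. In 3D, a massive particle calls for four anticommuting matrices, and hence for four levels or two qubits.

The Majorana equation (ME) \cite{aste} poses a further difficulty, because its mass term contains the complex conjugate of the wave function. Casanova \emph{et al.} \cite{casanova} removed the conjugation by storing real and imaginary parts separately. This embedding costs one more qubit, and it has been demonstrated with an ion \cite{zhang}. Noh \emph{et al.} \cite{noh} instead split the 1D and 2D ME into two Dirac equations, an approach later realized optically \cite{keil}. Their scheme needs only one qubit, but it relies on complete reconstruction of both spinors. They also pointed out that the splitting fails in 3D, where they had to return to four-component spinors.

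Superconducting circuits offer tunable couplings between qubits and long-lived modes. Liu \emph{et al.} \cite{liu} proposed to simulate the embedded 1D ME with two Cooper pair boxes and to verify the result through the conserved pseudo-helicity. They expected higher dimensions to require more qubits. Since then, a 3D Dirac simulator with four levels has been proposed \cite{svetitsky}, and the 2D Dirac equation has been implemented with one qubit and two modes \cite{gumpel,kang}. To our knowledge, no single-qubit scheme has been given for the 3D ME.

Here, we give such a scheme. (i) We map the two-component 3D ME exactly onto a Schr\"odinger equation for one qubit and three modes. (ii) We show that any expectation value is a sum of three simulator expectation values, so that no state reconstruction is needed, and we prove that three is optimal. (iii) We give a circuit QED protocol with explicit error bounds. The 1D and 2D equations are special cases, and the four-component 3D equation also needs only one qubit. Two ingredients have precedents. Conjugating one chirality to exchange Majorana and Dirac masses is a transformation of Pauli--G\"ursey type \cite{pg}. Replacing a matrix by a reflection operator goes back to Fulton and Gouterman \cite{fg}, and first-order relativistic equations containing reflections were constructed by Gamboa \emph{et al.} \cite{gpz}. A two-component spinor in 3D has no chirality to conjugate. Our main step is to use rotations by $\pi$ in its place.

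With $\hbar=c=1$ and $m>0$, the two-component ME is
\begin{equation}
\label{ME}
i\partial_t\psi=(\sdp+m\mathcal T)\psi,\qquad \mathcal T=-i\sigma_y\mathcal K,
\end{equation}
where $\psi\in\mathcal H=L^2(\mathbb R^3,\mathbb C^2)$ and $\mathcal K$ is complex conjugation in position space. For $p_y=p_z=0$ this is the equation of Refs.~\cite{casanova,liu}. The operator $\mathcal T$ is antiunitary and $\mathcal T^2=-1$. It anticommutes with $i$, $\sigma_l$ and $p_l$, where $l=x,y,z$. Identities for unbounded operators are understood on Schwartz functions.

Let $\Pi_l$ be the reflection $r_l\to-r_l$, which commutes with $\mathcal T$. We define the mirror operators $B_l=\sigma_l\Pi_l$ and the half-turns
\begin{equation}
R_x=\sigma_x\Pi_y\Pi_z,\quad R_y=\sigma_y\Pi_z\Pi_x,\quad R_z=\sigma_z\Pi_x\Pi_y .
\end{equation}
All six are Hermitian and square to one, and the $R_l$ multiply like Pauli matrices. For $j\neq k$,
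\begin{equation}
\label{alg}
\begin{aligned}
&[R_j,\sdp]=0,\qquad \{B_k,\sdp\}=0,\\
&\{R_j,\mathcal T\}=\{B_k,\mathcal T\}=\{R_j,B_k\}=0 .
\end{aligned}
\end{equation}
Although multiplication by $i$ does not commute with the Majorana evolution, $iR_j$ does, and it squares to $-1$. It can therefore serve as the imaginary unit of a simulator.

To make this explicit, fix $j\neq k$ and put $P_\pm=(1\pm R_j)/2$ and $\Theta=B_k\mathcal T$. By Eq.~(\ref{alg}), the antiunitary operator $\Theta$ commutes with $R_j$, anticommutes with $\sdp$, and satisfies
\begin{equation}
\Theta^2=1,\qquad \mathcal T\Theta=B_k,\qquad \Theta\mathcal T=-B_k .
\end{equation}
Our encoding is
\begin{equation}
\label{W}
\Phi=W_j\psi,\qquad W_j=P_++\Theta P_- .
\end{equation}
It is real-linear and norm preserving, and $W_j^2=1$, so it maps $\mathcal H$ onto itself. The components $\psi_\pm=P_\pm\psi$ obey $i\partial_t\psi_\pm=\sdp\,\psi_\pm+m\mathcal T\psi_\mp$. For $\Phi_+=\psi_+$ and $\Phi_-=\Theta\psi_-$ we then find
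\begin{align}
i\partial_t\Phi_+&=\sdp\,\Phi_++m\mathcal T\Theta\Phi_-=\sdp\,\Phi_++mB_k\Phi_-,\notag\\
i\partial_t\Phi_-&=-\Theta(\sdp\,\psi_-+m\mathcal T\psi_+)\notag\\
&=\sdp\,\Phi_-+mB_k\Phi_+ .
\end{align}
Adding the two equations shows that Eq.~(\ref{ME}) is equivalent to
\begin{equation}
\label{H}
i\partial_t\Phi=H_k\Phi,\qquad H_k=\sdp+m\sigma_k\Pi_k .
\end{equation}
This is a Hermitian Hamiltonian for one qubit and three oscillators, with $H_k^2=\bm p^2+m^2\equiv E^2$. The parity of one oscillator supplies the missing fourth anticommuting operator.

We use the three pairs $(j,k)=(x,z),(y,z),(z,y)$, and call them runs $x$, $y$ and $z$. In lower dimensions we set $p_l=0$ and $\Pi_l=1$ for each absent direction, which preserves Eq.~(\ref{alg}). In 1D, every run is then a single ordinary Dirac equation. In 2D, runs $x$ and $y$ use the Hamiltonian already realized in Ref.~\cite{kang}.

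Next, we consider observables. If a Hermitian operator $O$ commutes with $R_j$, it has no matrix elements between $\psi_+$ and $\psi_-$, and
\begin{equation}
\label{obs}
\begin{aligned}
\langle\psi|O|\psi\rangle&=\langle\Phi|\tilde O|\Phi\rangle,\\
\tilde O&=W_jOW_j=OP_++\Theta O\Theta P_- .
\end{aligned}
\end{equation}
The operator $\tilde O$ is complex-linear and Hermitian, so one run measures $O$. For example, the helicity $\Sigma=\sdp$ becomes
\begin{equation}
\label{hel}
\tilde\Sigma=R_j\,\sdp ,
\end{equation}
which commutes with $H_k$. For an arbitrary $O$, we define
\begin{equation}
\label{split}
O_j=\frac13\left(O+R_jOR_j\right)-\frac16\sum_{l\neq j}R_lOR_l .
\end{equation}
Conjugation by $R_j$ exchanges the two terms in the bracket, and also the two terms in the sum. Hence $O_j$ commutes with $R_j$. Moreover, $O_x+O_y+O_z=O$ and $\|O_j\|\le\|O\|$. It follows that
\begin{equation}
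\label{three}
\langle\psi(t)|O|\psi(t)\rangle=\sum_{j=x,y,z}\langle\Phi_j(t)|\tilde O_j|\Phi_j(t)\rangle ,
\end{equation}
where $\Phi_j(t)=e^{-iH_kt}W_j\psi(0)$. Three runs thus give every expectation value exactly. Since no observable grows in norm, the sampling overhead is a constant.

The number three cannot be lowered by any other choice of encodings. To state this precisely, write Eq.~(\ref{ME}) as $\partial_t\psi=G\psi$, with $G=-i\sdp-im\mathcal T$. Let $W_1$ and $W_2$ be any real-linear isometries of $\mathcal H$ \emph{onto} complex Hilbert spaces, such that $W_\alpha e^{tG}W_\alpha^{-1}$ is complex-linear for all $t$. Surjectivity expresses that the space is not enlarged. We claim that there is a bounded Hermitian $O$ for which no bounded Hermitian $M_1,M_2$ satisfy
\begin{equation}
\label{two}
\langle\psi|O|\psi\rangle=\sum_{\alpha=1,2}\langle W_\alpha\psi|M_\alpha|W_\alpha\psi\rangle
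\quad\text{for all }\psi .
\end{equation}

Suppose the contrary, and regard $\mathcal H$ as a real Hilbert space with scalar product $\mathrm{Re}\langle\cdot|\cdot\rangle$. Here $G$ is skew-adjoint and $G^2=-E^2$. The operators $A=G/E$ and $J_\alpha=W_\alpha^{-1}iW_\alpha$ are orthogonal and square to $-1$. Each $J_\alpha$ commutes with $G$, and hence with $E$ and $A$. Let $\mathcal S$ be the real vector space of sums $Y_1+Y_2$, where $Y_\alpha$ is bounded, symmetric, and commutes with $J_\alpha$. By Eq.~(\ref{two}), with $Y_\alpha=W_\alpha^{-1}M_\alpha W_\alpha$, the space $\mathcal S$ contains every bounded Hermitian operator. It is also closed under $Y\to[A,Y]$ and under $Y\to(Y+AYA)/2$. The second map extracts the part of $Y$ that anticommutes with $A$.

Put $\eta=\sdp/E$, which is symmetric and commutes with $A$. A direct calculation gives $\{i,A\}=2\eta$, so $i=-\eta A+u$, where $u$ anticommutes with $A$. Let $Z$ be bounded and symmetric, with $\{Z,A\}=0$. Then $Z-iZi$ is complex-linear and Hermitian, so it lies in $\mathcal S$. Extracting the part that anticommutes with $A$, and using $AZA=Z$, we get
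\begin{equation}
Z-\eta Z\eta-uZu\in\mathcal S .
\end{equation}
The same argument for $AZ$ gives $A(Z-\eta Z\eta+uZu)\in\mathcal S$, and a commutator with $A$ removes the prefactor. Adding the two results yields
\begin{equation}
\label{inS}
Z-\eta Z\eta\in\mathcal S .
\end{equation}

Now take the subspace $|\bm p|\le m$. It is invariant under $A$, $J_\alpha$ and $\eta$, and on it $\|\eta\|\le1/\sqrt2$. With $A$ as imaginary unit, it is a complex Hilbert space on which $(1+AJ_\alpha)/2$ are two orthogonal projections. By Halmos' theorem \cite{halmos}, apart from a summand on which they commute, two such projections are unitarily equivalent to
\begin{equation}
\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}\mathsf c^2&\mathsf c\mathsf s\\ \mathsf c\mathsf s&\mathsf s^2\end{pmatrix},
\end{equation}
where $\mathsf c$ is a positive contraction and $\mathsf s=\sqrt{1-\mathsf c^2}$. By the spectral theorem, both projections are therefore real in a common representation. Let $X$ be complex conjugation in that representation, extended by zero to $|\bm p|>m$. It is nonzero and symmetric, and it anticommutes with $A$, $J_1$ and $J_2$. The series $Z=\sum_{n\ge0}\eta^nX\eta^n$ converges in norm and solves $Z-\eta Z\eta=X$. Equation~(\ref{inS}) then gives $X=Y_1+Y_2$. Consequently,
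\begin{equation}
J_1Y_2J_1^{-1}=-X-Y_1=Y_2-2X ,
\end{equation}
and by iteration $(J_2J_1)^nY_2(J_2J_1)^{-n}=Y_2+2nX$. The norm of the left side is independent of $n$, while that of the right side diverges. This contradiction proves the claim.

The four-component ME, $i\gamma^\mu\partial_\mu\Psi=im\gamma^2\Psi^*$, needs no further hardware. Take $\gamma^0=\sigma_x\otimes1$, $\gamma^l=i\sigma_y\otimes\sigma_l$ and $\Psi=(\psi_L,\psi_R)$. The equation separates into
\begin{equation}
\begin{aligned}
i\partial_t\psi_R&=(\sdp-m\mathcal T)\psi_R,\\
i\partial_t\psi_L&=(-\sdp+m\mathcal T)\psi_L,
\end{aligned}
\end{equation}
so $\psi^{(1)}=i\psi_R$ and $\psi^{(2)}=\Pi_x\Pi_y\Pi_z\psi_L$ both solve Eq.~(\ref{ME}). Any expectation value in $\Psi$ is a sum of terms $\mathrm{Re}\langle\psi^{(\alpha)}|Q|\psi^{(\beta)}\rangle$ with complex-linear $Q$. Splitting $Q$ by Eq.~(\ref{split}) turns each term into $\sum_j\mathrm{Re}\langle\Phi^{(\alpha)}_j|\tilde Q_j|\Phi^{(\beta)}_j\rangle$. By the polarization identity, these matrix elements follow from expectation values in $\Phi_j^{(1)}$, $\Phi_j^{(2)}$, $\Phi_j^{(1)}+\Phi_j^{(2)}$ and $\Phi_j^{(1)}+i\Phi_j^{(2)}$, suitably normalized. Twelve initial states therefore suffice.

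We now describe the circuit. One qubit is coupled to three cavity modes, whose quadratures are
\begin{equation}
r_l=\frac{a_l+a_l^\dagger}{\sqrt2},\qquad p_l=\frac{i(a_l^\dagger-a_l)}{\sqrt2}.
\end{equation}
The reflection is then the photon parity, $\Pi_l=e^{i\pi n_l}$ with $n_l=a_l^\dagger a_l$. Since $W_j$ commutes with each $n_l$, the encoding costs no photons. In the rotating frame, our model of the controls is
\begin{align}
\label{ctrl}
H_c={}&\sum_l\Big[\chi_l\,n_l\frac{1-\sigma_z}{2}+g_l\,\sigma_zp_l\notag\\
&\qquad+f_la_l^\dagger+f_l^*a_l\Big]+\frac12\bm\Omega\cdot\bm\sigma ,
\end{align}
with one control switched on at a time. The first term is the dispersive shift \cite{blais}, which can be switched in situ \cite{switch}. The second generates conditional displacements, which are available through sideband or cavity driving \cite{liu,kang,ecd}. The others displace the modes and rotate the qubit.

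A dispersive pulse of area $\pi$ gives the conditional parity gate $C_l=|{\uparrow}\rangle\langle{\uparrow}|+|{\downarrow}\rangle\langle{\downarrow}|\Pi_l$. It obeys the standard identities \cite{hybrid}
\begin{equation}
\label{C}
C_l\sigma_xC_l=\sigma_x\Pi_l,\quad C_lp_lC_l=\sigma_zp_l,\quad C_lr_lC_l=\sigma_zr_l .
\end{equation}
Thus $C_ke^{-i\theta\sigma_x}C_k=e^{-i\theta\sigma_x\Pi_k}$, and a change of qubit basis gives the mass gate $e^{-i\theta B_k}$ exactly. In the same way we obtain $e^{-i\theta\sigma_l\Pi_S}$ for any product $\Pi_S$ of parities. The qubit that carries the spinor also mediates these gates, so no auxiliary level is used.

The same gates prepare the initial state. Take $\psi(0)=\xi\otimes w$, where $\xi$ is a unit spinor and $w$ is a coherent state centered at $\bm r=0$ with any mean momentum. Let $w_\lambda$ be the component of $w$ with parities $\lambda\in\{\pm1\}^3$. Since $w^*(\bm r)=w(-\bm r)$, we have $\mathcal Kw_\lambda=\pm w_\lambda$. On each component, $W_j$ therefore acts as an isometry of the spinor alone,
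\begin{equation}
W_j\psi(0)=\sum_\lambda\xi_\lambda\otimes w_\lambda,\qquad\|\xi_\lambda\|=1 .
\end{equation}
This state is obtained from $|{\uparrow}\rangle\otimes w$ by an SU(2) rotation that depends on $\lambda$. Each of its three Euler angles is a real combination of the eight products $\Pi_S$. The preparation is thus exact and deterministic, and it takes at most 24 gates $e^{-i\theta\sigma_l\Pi_S}$. For a packet at rest, one qubit rotation is enough. Other initial states require a general preparation routine, such as that of Ref.~\cite{ecd}.

For the evolution, write $H_k=h_1+h_2+h_3+h_4$, with $h_{1,2,3}=\sigma_{x,y,z}\,p_{x,y,z}$ and $h_4=mB_k$. We apply $N$ symmetric steps of length $\tau=t/N$,
\begin{equation}
U=V_1V_2V_3\,e^{-i\tau h_4}\,V_3V_2V_1,\qquad V_n=e^{-i\tau h_n/2}.
\end{equation}
This ordering is also used in quantum walks for the four-component Dirac equation \cite{walk}. After adjacent factors are merged, the sequence contains $5N+1$ conditional displacements and $2N$ conditional parity gates. For $N\ge12$, the error $\epsilon=\|(U^N-e^{-iH_kt})\Phi\|$ satisfies
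\begin{equation}
\label{trot}
\epsilon\le\frac{t^2}{N^2}\left(\frac t8\,\|E^3\psi\|+\frac12\,\|E^2\psi\|\right),
\end{equation}
where $\psi$ is the initial state. No truncation of the Fock space is involved.

To derive this, note that the $|p_l|$ commute with all $h_n$ and can be treated as numbers. Then $\tau h_n=\theta_n\Gamma_n$, where $\theta_n\ge0$ and the $\Gamma_n$ are anticommuting Hermitian involutions. Put $\theta=|\bm\theta|=E\tau$. Multiplying out $U$ from the center gives
\begin{equation}
\begin{gathered}
U=\cos\omega-i\,\bm v\cdot\bm\Gamma,\qquad \cos\omega=\prod_n\cos\theta_n,\\
v_n=\sin\theta_n\prod_{n'>n}\cos\theta_{n'},
\end{gathered}
\end{equation}
with $0\le\omega\le\pi$ and $|\bm v|=\sin\omega$. Both $U^N$ and $e^{-iH_kt}$ are of this rotation form, with angles $N\omega$ and $N\theta$, and with unit axes $\hat{\bm v}$ and $\hat{\bm\theta}$. Their difference has norm at most $N|\theta-\omega|+|\hat{\bm v}-\hat{\bm\theta}|$.

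Let $\theta\le1$. Because $\sin\theta_n\ge\theta_n\cos\theta_n$, we have $(1-\theta^2/2)\theta_n\le v_n\le\theta_n$. Hence $|\bm v-(1-\theta^2/4)\bm\theta|\le\theta^3/4$. The angle between the two axes is therefore acute, with sine at most $\theta^2/3$, and $|\hat{\bm v}-\hat{\bm\theta}|\le\sqrt2\,\theta^2/3\le\theta^2/2$. Next, $-\ln\cos\sqrt x$ is convex and vanishes at $x=0$. Superadditivity and Jensen's inequality give $\cos\theta\le\cos\omega\le\cos^4(\theta/2)$. Thus $\omega\le\theta$ and
\begin{equation}
(\theta-\omega)\sin\omega\le\cos\omega-\cos\theta\le\sin^4\frac\theta2\le\frac{\theta^4}{16}.
\end{equation}
With $\sin\omega=|\bm v|\ge\theta/2$, we get $\theta-\omega\le\theta^3/8$. The total difference is then at most $N\theta^3/8+\theta^2/2$. For $\theta>1$ and $N\ge12$ this expression exceeds 2, so the bound holds there as well. Since $W_j$ commutes with $E$, Eq.~(\ref{trot}) follows.

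Decoherence can also be bounded. Consider a master equation with jump operators $\sqrt\kappa\,a_l$, $\sqrt{\gamma_1}\,\sigma_-$ and $\sqrt{\gamma_\phi/2}\,\sigma_z$, and put $\gamma=\gamma_1+\gamma_\phi/2$. Let $\varphi$ be the noiseless state during the gate sequence, whose laboratory duration is $T$, and let $K_l=n_l+1/2$. Only the displacements of mode $l$ fail to commute with $K_l$. During a conditional displacement by a distance $s$,
\begin{equation}
\frac{d}{ds}\|K_l\varphi\|^2\le2\|K_l\varphi\|\,\|r_l\varphi\|\le2\sqrt2\,\|K_l\varphi\|^{3/2},
\end{equation}
because $r_l^2\le2K_l$. The displacements of each mode add up to $t$. Throughout the sequence we therefore have
\begin{equation}
\sum_l\|n_l\varphi\|\le\nu\equiv\sum_l\left(\|K_l\psi\|^{1/2}+\frac{t}{\sqrt2}\right)^2 .
\end{equation}
The final density matrix satisfies $\rho\ge|\varphi_0\rangle\langle\varphi_0|$, where $\varphi_0$ is the unnormalized no-jump state. The no-jump evolution is a contraction, so Duhamel's formula gives $\|\varphi_0-\varphi\|\le T(\gamma+\kappa\nu)/2$. Together with $\mathrm{Re}\langle\Phi(t)|\varphi\rangle=1-\epsilon^2/2$, this yields
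\begin{equation}
\label{fid}
\langle\Phi(t)|\rho|\Phi(t)\rangle\ge1-\epsilon^2-T(\gamma+\kappa\nu).
\end{equation}

As an illustration, take $m=1$, a packet at rest, $N=12$, and $t=2$, which is about one Zitterbewegung period. For the vacuum, $\langle E^4\rangle=31/4$ and $\langle E^6\rangle=239/8$, so $\epsilon<0.077$ and $\nu=13.5$. We assume $\chi_l/2\pi=2$~MHz, $g_l/2\pi=0.5$~MHz, and 40~ns per qubit rotation. The 24 parity gates then take $6~\mu$s, the displacements take $1.9~\mu$s, and at most 86 rotations take $3.5~\mu$s, so $T<12~\mu$s. With $1/\gamma=200~\mu$s and $1/\kappa=2$~ms, a lifetime reached in multimode cavities \cite{flute}, Eq.~(\ref{fid}) guarantees a fidelity above $0.85$. This estimate assumes that these parameters are combined in one device. It does not include residual couplings, Kerr terms, leakage or readout errors.

Finally, we turn to the measurement, starting with the helicity (\ref{hel}) in run $x$. By Eq.~(\ref{C}), applying $C_yC_z$, measuring $\sigma_x$ nondestructively, and applying $C_yC_z$ again is a projective measurement of $R_x$. We follow it by a probe of the kind used in Refs.~\cite{gerritsma,casanova,liu}. For a cyclic triple $(l,l',l'')$, we apply $e^{-iq\sigma_{l'}p_l/2}$ and measure $\sigma_{l''}$. This measures $\sigma_{l''}\cos(qp_l)-\sigma_l\sin(qp_l)$. Let $F_l(q)$ be the mean product of the two outcomes. Since $\sigma_l\sin(qp_l)$ commutes with $R_x$,
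\begin{equation}
F_l(-q)-F_l(q)=2\langle R_x\sigma_l\sin(qp_l)\rangle .
\end{equation}
Using $|\sin x-x|\le|x|^3/6$, we obtain
\begin{equation}
\Big|\langle\tilde\Sigma\rangle-\sum_l\frac{F_l(-q)-F_l(q)}{2q}\Big|\le\frac{q^2}{6}\sum_l\langle|p_l|^3\rangle .
\end{equation}
The right side is conserved, so the bias does not grow with time. In 1D the measurement is simpler still. There $R_x=\sigma_x$, and the pseudo-helicity is just $\tilde\Sigma=p_x$. One cavity quadrature thus replaces the two-qubit correlation measurement of Ref.~\cite{liu}.

General observables are accessible too. Let $D$ be a three-mode displacement, and let $\sigma_\mu$ be a Pauli matrix or the identity. The expectation values of $\sigma_\mu D$ determine $|\psi\rangle\langle\psi|$. Equations~(\ref{obs}) and (\ref{split}) map the Hermitian and anti-Hermitian parts of $\sigma_\mu D$ to finite combinations of operators $\sigma_{\mu'}\Pi_SD'$, with $D'$ again a displacement. To measure one of these, we first read out $\sigma_{\mu'}$. We then reuse the qubit in a Ramsey sequence in which it controls $\Pi_SD'$, and multiply the two outcomes.

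In summary, the 3D Majorana equation is exactly equivalent to a one-qubit Hamiltonian whose mass term contains a photon parity. Three runs give all observables of the two-component equation, and no scheme that keeps the Hilbert space unenlarged can obtain them all as sums over two. As with the embedding, the initial wave function must be known classically. Unlike the embedding, our construction relies on half-turn symmetry, so it does not cover potentials that break this symmetry. For the free equation, it brings 3D Majorana dynamics to circuits with one qubit and three modes.

\end{document}
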